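\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Clique immersions on colour transversals:\\ beyond independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lescure and Meyniel conjectured that every graph $G$ has an immersion of $K_{\chi(G)}$. Deng and Wu recently proved this when $\alpha(G)\le 2$. We strengthen their theorem by showing that the branch vertices can be chosen one from each class of an optimal colouring. This stronger statement is suited to induction, and we use it to prove the conjecture for a hereditary class of unbounded independence number which contains all graphs with $\alpha\le 2$. In particular, the conjecture holds for all $H$-free graphs when $H$ is $2K_2$, $K_2+2K_1$ or $P_3+K_1$.
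\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $F+F'$ for the disjoint union of two graphs, $sF$ for the union of $s$ disjoint copies of $F$, and $P_s$ for the path on $s$ vertices. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. A subgraph is \emph{dominating} if every vertex outside it has a neighbour in it. A \emph{colouring} is a partition of the vertex set into non-empty independent sets, its \emph{classes}.

An \emph{immersion} of $K_m$ in a graph $G$ consists of $m$ \emph{branch vertices} and, for each two of them, a path joining them, such that
\begin{enumerate}[(I)]
\item no edge lies on two of the paths, and
\item no branch vertex is an interior vertex of a path.
\end{enumerate}
If only (I) is required, the immersion is \emph{weak}. Hadwiger's conjecture has recently been disproved, already for independence number~2~\cite{OAI}, but its counterpart for immersions remains open. The version for weak immersions is due to Abu-Khzam and Langston~\cite{AKL}.

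\begin{conjecture}[Lescure and Meyniel~\cite{LM}]\label{conj}
Every graph $G$ has an immersion of $K_{\chi(G)}$.
\end{conjecture}

Gauthier, Le and Wollan~\cite{GLW} proved that chromatic number $3.54t+4$ forces a weak immersion of $K_t$. Much of the work on the exact statement has concerned the case $\alpha(G)\le 2$, singled out by Vergara~\cite{V}. Quiroz~\cite{Q} settled this case for $H$-free graphs, where $H$ is any graph with $|V(H)|\le 4$ and $\alpha(H)\le 2$. The forbidden subgraph was then removed by Dahlke~\cite{D} for weak immersions, and by Deng and Wu~\cite{DW} for immersions. For larger independence number, see the approximate results in~\cite{B,BQSZ}.

We do not settle Conjecture~\ref{conj}, nor its case $\alpha(G)=3$. Our main result is a partial one, which extends the theorem of Deng and Wu to a class of graphs with no bound on the independence number. Call a colouring of $G$ with $m$ classes \emph{good} if $G$ has an immersion of $K_m$ with exactly one branch vertex in each class. Since $m\ge\chi(G)$, a graph with a good colouring satisfies Conjecture~\ref{conj}. The empty colouring of the graph with no vertices counts as good.

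\begin{theorem}\label{main}
Let $G$ be a $(K_2+P_3)$-free graph in which every connected induced subgraph containing an induced $2K_2$ is dominating. Then $G$ has a good colouring, and so satisfies Conjecture~\ref{conj}.
\end{theorem}

The theorem applies to every graph that is both $(K_2+P_3)$-free and $(2K_2+K_1)$-free, and hence to every graph with $\alpha(G)\le2$. It also gives the following counterpart of the theorem of Quiroz, in which the independence number of $G$ is arbitrary.

\begin{corollary}\label{four}
Let $H$ be one of $2K_2$, $K_2+2K_1$ and $P_3+K_1$. Then every $H$-free graph satisfies Conjecture~\ref{conj}.
\end{corollary}

Good colourings are useful in an induction because of a simple alternative. A deleted vertex can be put back into an existing class unless it has a neighbour in every class, and in that case these neighbours serve as the starting points of paths to the branch vertices. The theorem of Deng and Wu does not provide a base for this induction, as it does not relate the branch vertices to a colouring. We therefore strengthen it.

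\begin{theorem}\label{two}
Every graph $G$ with $\alpha(G)\le 2$ has a good colouring with $\chi(G)$ classes.
\end{theorem}

The proof of Theorem~\ref{two} owes much to~\cite{D,DW}. We use Dahlke's system of paths, and from Deng and Wu we take a decomposition lemma, the count of resources, the use of a clique transversal and an exchange argument. Both papers pass to a subgraph of the same chromatic number, which we cannot do. What we add is a treatment of non-critical graphs, and a dummy colour which corrects parities and replaces the longest case analysis in~\cite{DW}.

Some of our other ideas also have precedents. Joining representatives of colour classes by Kempe chains goes back to~\cite{AKL} and is studied by Gibson~\cite{Gi}; the case $H=2K_2$ of Corollary~\ref{four} needs nothing more. Transversals of colourings are studied for minors by Kriesell and Mohr~\cite{KM}. Deleting an independent set and using its edges to attach a new branch vertex is the method of~\cite{B,BQSZ}.

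Section~\ref{sectwo} contains the proof of Theorem~\ref{two}. In Section~\ref{secred} we give two ways of extending a good colouring in a $(K_2+P_3)$-free graph. Theorem~\ref{main} and Corollary~\ref{four} are deduced in Section~\ref{secmain}.

\section{Proof of Theorem~\ref{two}}\label{sectwo}

We need two known results. The first is part of the Gallai--Edmonds theorem (see~\cite{LP}).

\begin{lemma}\label{GE}
Let $D$ be the set of vertices of a graph $H$ that are missed by some maximum matching, let $A=N_H(D)\setminus D$, and let $c$ be the number of components of $H[D]$. Then every maximum matching of $H$ misses exactly $c-|A|$ vertices, and contains an edge of each component of $H[D]$ that has more than one vertex.
\end{lemma}

The second combines Lemmas 2.1 and 2.4 of~\cite{DW}. Graphs with no edges count as complete multipartite.

\begin{lemma}[Deng and Wu~\cite{DW}]\label{pieces}
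Let $Q$ be a graph and $U$ a finite set. For each $i\in V(Q)$, let $U$ be the disjoint union of sets $L_i,M_i,R_i$ with $|L_i|+|M_i|\ge d_Q(i)$. Let $O$ be the set of vertices $i$ for which $d_Q(i)$ is odd and equal to $|L_i|+|M_i|$. If $Q[O]$ is complete multipartite, then $E(Q)$ can be partitioned into \emph{pieces}, each having a colour $w\in U$ and being of one of the following types:
\begin{enumerate}[(a)]
\item an edge with a designated end $i$, its \emph{owner}, such that $w\in M_i$;
\item an edge $ij$ with $w\in L_i$ and $w\in L_j\cup R_j$;
\item an odd cycle with $w\in L_i$ for each of its vertices $i$;
\item a path $i,j,l$ with $w\in L_i\cap L_j\cap R_l$.
\end{enumerate}
Moreover, this can be done so that no pair $(i,w)$ is occupied by two pieces. Here a piece of colour $w$ \emph{occupies} $(i,w)$ if it has type (a) and owner $i$, or if it has another type and contains $i$.
\end{lemma}

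\begin{proof}[Proof of Theorem~\ref{two}]
We use induction on $|V(G)|$, and may assume that $G$ has a vertex. Let $H$ be the complement of $G$. Then $H$ is triangle-free, and the optimal colourings of $G$ correspond to the maximum matchings of $H$. We write $d_H(x,B)$ for $|N_H(x)\cap B|$.

We first show that we may assume
\begin{equation}\label{expand}
|N_H(X)|>|X| \quad\text{for every non-empty independent set $X$ of $H$.}
\end{equation}
Otherwise, let $X$ be a minimal set violating~\eqref{expand}. Suppose some $B\subseteq N_H(X)$ has fewer than $|B|$ neighbours in $X$ in the graph $H$. Then $X'=X\setminus N_H(B)$ is a proper subset of $X$ with
\[
|X'|>|X|-|B|\ge |N_H(X)\setminus B|\ge|N_H(X')|,
\]
against minimality. So, by Hall's theorem, $H$ has a matching of $N_H(X)$ into $X$. This colours $G[X\cup N_H(X)]$ with $|X|$ classes, each containing one vertex of $X$. In $G$, the set $X$ is a clique which is complete to $G'=G-X-N_H(X)$. Adding these classes to a good optimal colouring of $G'$, and adding $X$ to its branch vertices, gives a good optimal colouring of $G$. Thus we assume~\eqref{expand}.

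\medskip\noindent\emph{The colouring and the branch vertices.}
If $H$ has a perfect matching $\mathcal M$, let $v$ be a vertex of maximum degree in $H$ and set $V_0=\varnothing$. Otherwise, let $v$ have maximum degree in $H$ among the vertices missed by some maximum matching, let $\mathcal M$ be a maximum matching missing $v$, and set $V_0=\{v\}$.

Let $P=N_H(v)=\{p_1,\dots,p_d\}$. This is a clique of $G$, and $\mathcal M$ matches it to a set $C$ disjoint from $P$. We have
\begin{equation}\label{degree}
d_H(c)\le d\quad\text{for every } c\in C.
\end{equation}
This is clear if $V_0=\varnothing$. Otherwise, replacing the edge $pc\in\mathcal M$ by $vp$ gives a maximum matching missing $c$, and~\eqref{degree} follows from the choice of $v$.

Set $Y=V(G)\setminus(P\cup C\cup V_0)$, and note that $v\notin Y$. The edges of $\mathcal M$ inside $Y$ form a maximum matching of $H[Y]$. By induction, $G[Y]$ has a good optimal colouring; fix one, together with its immersion. Let $S$ be the set of vertices that form classes of size one, and call the other classes \emph{pairs}. Let $m$ be the number of pairs, $W$ the set of branch vertices in pairs, and $Z$ the set of the other vertices in pairs. So $|W|=|Z|=m$.

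As $H$ is triangle-free, each $p_i$ has at most one $H$-neighbour in each pair. Call $p_i$ \emph{full} if it has one in every pair. If $S=\varnothing$ and some $p_h$ is full, then $N_H(p_h)\cap Y$ is a clique of $G$ which meets each class of $G[Y]$ once, and we use this clique as our immersion. We may therefore assume that
\begin{equation}\label{anchor}
\text{if $S=\varnothing$ and some vertex of $P$ is full, then $W\subseteq N_H(p_h)$ for some $h$.}
\end{equation}

Consider the numberings $C=\{c_1,\dots,c_d\}$ with $p_ic_i\in E(H)$ for all $i$. For $i\ne j$, write $i\to j$ if both $c_ic_j$ and $c_ip_j$ are edges of $G$, and call $\{i,j\}$ \emph{mutual} if $i\to j$ and $j\to i$. Fix a numbering with as few mutual sets as possible.

The edges $p_ic_i$ and the pairs form a maximum matching $\mathcal M'$ of $H$, which misses exactly $V_0\cup S$. We shall show that the corresponding colouring of $G$ is good, with branch vertices
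\[
T=V_0\cup C\cup W\cup S.
\]
The set $V_0$ is complete in $G$ to the rest of $T$. Also $S$ is complete to $C$ in $G$. Indeed, if $s\in S$ then $V_0=\{v\}$, and an edge $sc_i$ of $H$ would give the augmenting path $vp_ic_is$. So it remains to join the vertices of $C$ to one another and to $W$.

\medskip\noindent\emph{Resources.}
For $1\le i\le d$, let
\[
L_i=N_H(c_i)\cap W,\qquad M_i'=N_H(p_i)\cap W,\qquad r_i=|L_i|+|M_i'|.
\]
The sets $L_i$ and $M_i'$ are disjoint. A \emph{resource} of $i$ is an index $j$ with $i\to j$, or a vertex of $Z$ adjacent in $G$ to both $c_i$ and $p_i$. We claim that
\begin{equation}\label{count}
\text{$i$ has at least $r_i$ resources, and more than $r_i$ unless $p_i$ is full.}
\end{equation}
Since $c_i$ has at most one $H$-neighbour in each set $\{p_j,c_j\}$, the number of indices $j$ with $i\to j$ is $d-d_H(c_i,P\cup C)$. By~\eqref{degree} this is at least $|L_i|+d_H(c_i,Z)$. At least $m-d_H(c_i,Z)-d_H(p_i,Z)$ vertices of $Z$ are resources of $i$. The total is thus at least $|L_i|+m-d_H(p_i,Z)$. Finally, $d_H(p_i,Z)+|M_i'|\le m$, with equality only if $p_i$ is full. This proves~\eqref{count}.

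Call $i$ \emph{active} if $L_i\neq\varnothing$. Let $U=W\cup\{*\}$, where $*$ is a new element. For each active $i$, set $M_i=M_i'\cup\{*\}$ if $r_i$ is odd and $i$ has more than $r_i$ resources, and set $M_i=M_i'$ otherwise. Let $R_i=U\setminus(L_i\cup M_i)$, and choose a set $B_i$ of exactly $|L_i|+|M_i|$ resources of $i$. Let $Q$ be the graph on the active indices in which $ij$ is an edge when $j\in B_i$ and $i\in B_j$. Then $d_Q(i)\le |L_i|+|M_i|$.

Define $O$ as in Lemma~\ref{pieces}, and let $a\in O$. Since $|L_a|+|M_a|$ is odd, we have $*\notin M_a$. So $r_a$ is odd and $a$ has exactly $r_a=d_Q(a)$ resources. Therefore
\begin{equation}\label{tight}
\text{if $a\in O$, then $p_a$ is full and every resource of $a$ is a neighbour of $a$ in $Q$.}
\end{equation}

\medskip\noindent\emph{The graph $Q[O]$ is complete multipartite.}
We begin by proving that
\begin{equation}\label{clique}
c_ac_b\in E(G)\quad\text{for all distinct } a,b\in O.
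\end{equation}
Suppose first that $S=\varnothing$. By~\eqref{tight} there is an index $h$ as in~\eqref{anchor}. It is not active, because $M_h'=W$. A vertex of $L_a$ is a common $H$-neighbour of $c_a$ and $p_h$, so $c_ap_h\in E(G)$. By~\eqref{tight}, $h$ is not a resource of $a$, and hence $c_ac_h\in E(H)$. Likewise $c_bc_h\in E(H)$, and so $c_ac_b\in E(G)$.

Now suppose that $S\ne\varnothing$ and $c_ac_b\in E(H)$. Let $D$ and $A$ be as in Lemma~\ref{GE}. As $\mathcal M'$ misses at least two vertices, $H[D]$ has at least $|A|+2$ components. By~\eqref{expand}, at most $|A|$ of them are single vertices. So some component $K$ has more than one vertex and does not contain $v$. Replacing $p_ac_a$ and $p_bc_b$ in $\mathcal M'$ by $vp_b$ and $c_ac_b$ shows that $p_a\in D$. Thus $v$ and $p_a$ lie in the same component of $H[D]$, and neither has an $H$-neighbour in $K$. By Lemma~\ref{GE}, $K$ contains an edge of $\mathcal M'$. This is not one of the edges $p_ic_i$, since $p_i\in N_H(v)$. It is therefore a pair containing no $H$-neighbour of $p_a$, which contradicts~\eqref{tight}. This proves~\eqref{clique}.

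By~\eqref{tight} and~\eqref{clique}, distinct $a,b\in O$ are adjacent in $Q$ if and only if $c_ap_b\in E(G)$. If $Q[O]$ is not complete multipartite, there are distinct $a,b,j\in O$ with $aj\in E(Q)$ and $ab,bj\notin E(Q)$. Then $c_ap_b$, $c_bp_a$ and $c_jp_b$ are edges of $H$. Renumber $C$ so that $c_a$ is matched to $p_b$ and $c_b$ to $p_a$; we keep the old names of the vertices.

Before this change, by~\eqref{tight}, the number of mutual sets meeting $\{a,b\}$ was $d_Q(a)+d_Q(b)$. After it, $\{a,b\}$ is still not mutual. The index now carrying $c_a$ can be mutual with $l\notin\{a,b\}$ only if we had $a\to l$ before, that is, only if $al\in E(Q)$. The same holds for $c_b$ and $b$. Furthermore, the index carrying $c_a$ is not mutual with $j$, as $c_jp_b\in E(H)$. Sets disjoint from $\{a,b\}$ are unaffected. So the number of mutual sets has decreased, a contradiction.

\medskip\noindent\emph{The paths.}
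We keep the paths of the immersion in $G[Y]$. Any two other branch vertices that are adjacent in $G$ are joined by their edge. If $c_ic_j\in E(H)$, we use the path
\begin{equation}\label{base}
c_i\,p_j\,p_i\,c_j,
\end{equation}
which exists in $G$ because $H$ is triangle-free. We still have to join $c_i$ to $w$ for each $w\in L_i$. For this, take a partition of $E(Q)$ as in Lemma~\ref{pieces}.

For each piece $ij$ of type (a) with owner $i$, discard the resource $j$ from $B_i$. At most $|M_i|$ resources are discarded from $B_i$.

Now consider a piece of another type. Its colour $w$ lies in $W$, since $*$ belongs to no $L_i$. There is an injection $\pi$, from the vertices $i$ of the piece with $w\in L_i$ to the vertices of the piece, such that the edges $i\pi(i)$ are exactly the edges of the piece. For type (b) send a vertex to the other end, for type (c) rotate the cycle, and for type (d) send $i$ to $j$ and $j$ to $l$. For each $i$ in the domain of $\pi$, spend the resource $\pi(i)\in B_i$ on the \emph{short path}
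\[
c_i\,p_{\pi(i)}\,w.
\]
This path exists because $i\to\pi(i)$ and $w\notin M_{\pi(i)}$. No resource is discarded or spent twice, as the pieces are edge-disjoint.

Since $|B_i|=|L_i|+|M_i|$, there is a separate resource left in $B_i$ for each $w\in L_i$ not yet joined to $c_i$. According as this resource is an index $j$ or a vertex $z\in Z$, spend it on the \emph{long path}
\[
c_i\,p_j\,p_i\,w\qquad\text{or}\qquad c_i\,z\,p_i\,w.
\]

The interior vertices of the new paths lie in $P\cup Z$, and those of the old paths lie in $Z$, so none is in $T$. No new path uses an edge inside $Y$, and no new path of length at least two uses an edge inside $T$. The remaining edges are of four kinds.
\begin{itemize}
\item An edge $c_ip_j$ is used only by~\eqref{base} if $c_ic_j\in E(H)$. Otherwise it is used only when $i$ spends the resource $j$.
\item An edge $p_ip_j$ is used only by~\eqref{base} if $c_ic_j\in E(H)$. Otherwise it can be used twice only if $i$ spends $j$ and $j$ spends $i$, both on long paths. But then $ij\in E(Q)$, and the piece containing $ij$ discarded one of these resources or spent it on a short path.
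\item An edge $c_iz$ or $p_iz$ with $z\in Z$ is used only when $i$ spends $z$.
\item An edge $p_jw$ with $w\in W$ lies on at most one short path, because at most one piece occupies $(j,w)$ and $\pi$ is injective. The only long path that can contain it is one from $c_j$ to $w$, with $w\in L_j$. If $w\in L_j$ and $p_jw$ lies on a short path, then $j$ is in the domain of $\pi$ for that piece. In this case $c_j$ is joined to $w$ by a short path, and not by a long one.
\end{itemize}
Hence the paths are pairwise edge-disjoint, and the colouring is good.
\end{proof}

\section{Excluding $K_2+P_3$}\label{secred}

In a $(K_2+P_3)$-free graph, if an edge and an induced $P_3$ are vertex-disjoint, then some edge joins them. We use this to extend good colourings, in two ways, depending on whether $2K_2+K_1$ is present. The colourings in this section need not be optimal.

\begin{lemma}\label{kempe}
Let $G$ be $(K_2+P_3)$-free and $(2K_2+K_1)$-free, and let $I$ be a maximal independent set of $G$ with $|I|\ge3$. If $G-I$ has a good colouring, then so does $G$.
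\end{lemma}

\begin{proof}
Let $V_1,\dots,V_m$ be a good colouring of $G-I$, with branch vertices $t_j\in V_j$. Suppose first that for each vertex of $I$ there is a class in which it has no neighbour. Put each vertex of $I$ into such a class. As $I$ is independent, this gives a colouring of $G$, and the same immersion shows that it is good.

So let $x\in I$ have a neighbour in every class. For each $j$, the graph $G[I\cup V_j]$ has only one component containing an edge. For otherwise, take edges $yz$ and $y'z'$ from different components, with $y,y'\in I$, and take a third vertex $u\in I$. Then $u$ is adjacent to at most one of $z,z'$, and these five vertices induce $2K_2+K_1$ or $K_2+P_3$.

By the maximality of $I$, the vertex $t_j$ has a neighbour in $I$. Hence $G[I\cup V_j]$ contains a path from $x$ to $t_j$. These $m$ paths are pairwise edge-disjoint, use no edge of $G-I$, and have no interior vertex among $x,t_1,\dots,t_m$. Thus $V_1,\dots,V_m,I$ is a good colouring of $G$.
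\end{proof}

\begin{lemma}\label{cliques}
Let $G$ be $(K_2+P_3)$-free, and let $u$ be a vertex such that at least two components of $G-N[u]$ contain an edge. If every proper induced subgraph of $G$ has a good colouring, then so does $G$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_s$ be the vertex sets of the components of $G-N[u]$, where $|C_1|,|C_2|\ge2$. Let $Z$ be the set of neighbours of $u$ that have a neighbour in $C_1\cup\dots\cup C_s$, and let $C_0=N[u]\setminus Z$. Then $C_0,\dots,C_s$ are the vertex sets of the components of $G-Z$. For each of them, some other component contains an edge. So each is connected and $P_3$-free, that is, a clique.

We claim that
\begin{equation}\label{miss}
\text{every $z\in Z$ has at most one non-neighbour in each $C_i$.}
\end{equation}
If $z$ has neighbours in two of these cliques, it is the middle vertex of an induced $P_3$ with ends in them. It then has at most one non-neighbour in each of the other cliques. Now $z$ has neighbours in $C_0$ and in some $C_l$ with $l\ge1$. It follows that $z$ has a neighbour in a third clique, namely one of $C_1,C_2$ different from $C_l$. Applying the observation to each two of these three cliques proves~\eqref{miss}. In particular, every vertex of $Z$ has a neighbour in each of $C_0$, $C_1$ and $C_2$.

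Let $V_1,\dots,V_m$ be a good colouring of $G[Z]$, with branch vertices $t_j\in V_j$. Whenever a vertex of $G-Z$ has no neighbour in some $V_j$, add it to one such class. By~\eqref{miss}, a class receives at most one vertex from each clique, so it stays independent. We continue to write $V_j$ for the original class.

Let $C_i'$ be the set of vertices of $C_i$ that are still uncoloured, and choose $l$ with $|C_l'|$ maximum. Colour the remaining vertices with $|C_l'|$ new classes, each containing exactly one vertex of $C_l'$ and at most one vertex of every other $C_i'$. We show that the resulting colouring of $G$ is good, with branch vertices $\{t_1,\dots,t_m\}\cup C_l'$.

Keep the immersion in $G[Z]$, and use all the edges from $C_l'$ to other branch vertices. By~\eqref{miss}, for each $j$ at most one vertex $c\in C_l'$ remains to be joined to $t_j$. Since $c$ was not added to any of the first $m$ classes, it has a neighbour $z\in V_j$, and $z\ne t_j$. Choose neighbours $y,y'$ of $t_j$ in two different cliques among $C_0,C_1,C_2$, both distinct from $C_l$. Some edge joins $cz$ to the induced path $y\,t_j\,y'$, and it can only be $zy$ or $zy'$; say it is $zy$. We use the path $c\,z\,y\,t_j$.

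The interior vertices of this path are not branch vertices. Each of its edges has one end in $V_j$ and the other outside $Z$, and none joins two branch vertices. Therefore it is edge-disjoint from all the other paths.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Both hypotheses pass to induced subgraphs. So, by induction, we may assume that every proper induced subgraph of $G$ has a good colouring.

Suppose that $G$ has an induced $2K_2+K_1$, and let $u$ be its isolated vertex. No component of $G-N[u]$ is dominating in $G$, so the two edges lie in different components of $G-N[u]$. Then Lemma~\ref{cliques} applies. Suppose instead that $G$ is $(2K_2+K_1)$-free. If $\alpha(G)\ge3$, we apply Lemma~\ref{kempe} to a maximum independent set. If $\alpha(G)\le2$, we apply Theorem~\ref{two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
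We show that a graph $G$ which fails a hypothesis of Theorem~\ref{main} contains all of $2K_2$, $K_2+2K_1$ and $P_3+K_1$ as induced subgraphs. All three are induced subgraphs of $K_2+P_3$. So suppose that $G$ has a connected induced subgraph $F$ containing an induced $2K_2$, and a vertex outside $F$ with no neighbour in $F$. Then $G$ has an induced $2K_2+K_1$, which contains both $2K_2$ and $K_2+2K_1$. As $F$ is connected and not complete, it has an induced $P_3$, so $G$ also contains $P_3+K_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} F.~N. Abu-Khzam and M.~A. Langston, Graph coloring and the immersion order, in: \emph{Computing and Combinatorics}, Lecture Notes in Comput. Sci. 2697, Springer, 2003, 394--403.

\bibitem{B} S.~Bustamante, Totally odd clique immersions in graphs with bounded independence number, arXiv:2611.28470, 2026.

\bibitem{BQSZ} S.~Bustamante, D.~A. Quiroz, M.~Stein and J.~Zamora, Clique immersions and independence number, \emph{European J. Combin.} 106 (2022), 103550.

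\bibitem{D} J.~C. Dahlke, The Abu-Khzam--Langston conjecture for graphs with $\alpha(G)=2$, arXiv:2605.28159, 2026.

\bibitem{DW} Z.~Deng and C.~Wu, Strong complete immersions in graphs with independence number two, arXiv:2611.00956, 2026.

\bibitem{GLW} G.~Gauthier, T.-N. Le and P.~Wollan, Forcing clique immersions through chromatic number, \emph{European J. Combin.} 81 (2019), 98--118.

\bibitem{Gi} T.~A. Gibson, Strengthening strong immersions with Kempe chains, arXiv:1805.03729, 2018.

\bibitem{KM} M.~Kriesell and S.~Mohr, Kempe chains and rooted minors, arXiv:1911.09998, 2019.

\bibitem{LM} F.~Lescure and H.~Meyniel, On a problem upon configurations contained in graphs with given chromatic number, \emph{Ann. Discrete Math.} 41 (1989), 325--331.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{OAI} OpenAI, A counterexample to Hadwiger's conjecture, preprint, github.com/openai/math, 2026.

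\bibitem{Q} D.~A. Quiroz, Clique immersions in graphs of independence number two with certain forbidden subgraphs, \emph{Discrete Math.} 344 (2021), 112365.

\bibitem{V} S.~Vergara, Complete graph immersions in dense graphs, \emph{Discrete Math.} 340 (2017), 1019--1027.

\end{thebibliography}

\end{document}
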